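# Extrapolation of compactness: a local criterion and the exact class of test spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a multilinear operator satisfying Muckenhoupt-weighted bounds, possibly off-diagonal or of limited range. We show, with no assumption on a kernel, that compactness of $T$ is equivalent to two conditions on bounded inputs supported in cubes. This lets us determine exactly from which Banach function spaces compactness can be extrapolated. We also extrapolate off-diagonal boundedness and compactness to spaces that do not satisfy the Hölder relation required in earlier theorems.

## 1. Introduction

### 1.1 Setting

A weight is a measurable function on $\mathbb R^d$ that is positive and finite a.e. We write $\|f\|_{L^p_w}=\|fw\|_p$. For a cube $Q$, we write $\langle f\rangle_Q$ for the mean of $f$ and $\langle f\rangle_{v,Q}=|Q|^{-1/v}\|1_Qf\|_v$.

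Fix $m\ge1$, $r_1,\dots,r_m\in(0,\infty)$, $s\in(0,\infty]$ and $\alpha\ge0$ with
$$\frac1r:=\sum_{j=1}^m\frac1{r_j}>\alpha+\frac1s .$$
By *exponents* we mean $(\vec p,q)$ with $r_j\le p_j\le\infty$, $0<q\le s$ and $1/q=\sum_j1/p_j-\alpha$. They are *interior* if $r_j<p_j<\infty$ and $q<s$. Interior exponents exist with $q$ arbitrarily close to $s$.

For weights $\vec w=(w_1,\dots,w_m)$ put $w=w_1\cdots w_m$ and, as in [LMO],
$$[\vec w]=\sup_Q\langle w\rangle_{\delta_0,Q}\prod_{j=1}^m\langle w_j^{-1}\rangle_{\delta_j,Q},\qquad \frac1{\delta_0}=\frac1q-\frac1s,\quad \frac1{\delta_j}=\frac1{r_j}-\frac1{p_j}.$$
Our standing hypothesis is the following.

**(W)** For one choice of exponents, $T$ is defined on the union of the spaces $\prod_jL^{p_j}_{w_j}$ with $[\vec w]<\infty$, is $m$-linear on each, and satisfies
$$\|T\vec f\|_{L^q_w}\le\phi([\vec w])\prod_j\|f_j\|_{L^{p_j}_{w_j}}$$
for some nondecreasing function $\phi$.

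For interior exponents, boundedness for each $\vec w$ already implies the existence of $\phi$ (Proposition 7.2).

### 1.2 Known results

Hytönen and Lappas [HL] proved that a bilinear operator with weighted bounds, if compact on one Muckenhoupt-weighted triple of Lebesgue spaces, is compact on all such triples in the Banach range. Later and parallel work extended this as follows.

- Cao, Olivo and Yabuta [COY] treated all $m$, limited ranges and $q<1$.
- Cao, Liu, Si and Yabuta [CLSY] allowed infinite exponents in the bilinear diagonal case. They also started from unweighted weak-type or $L^\infty\times L^\infty\to\mathrm{CMO}$ compactness.
- Lorist and Nieraeth [LN] reached convex and concave Banach function spaces for $m=1$. Kakaroumpas and Lappas [KL] treated variable Lebesgue spaces.
- Cao [C] recently settled a conjecture of Nieraeth [N] and obtained the strongest diagonal result. For $\alpha=0$, compactness on one Muckenhoupt-weighted Lebesgue tuple implies compactness $X_1\times\dots\times X_m\to X_1\cdots X_m$, for all Banach function spaces on which an associated $(m+1)$-linear maximal operator is bounded.

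In each of these theorems compactness is tested on spaces from a particular scale. The conclusion always concerns spaces with the Hölder relation $X_1\cdots X_m=Y\cdot L^{1/\alpha}$, where $Y$ is the target and $L^{1/0}=L^\infty$.

### 1.3 Results

A *function space* is a quasi-Banach ideal of measurable functions on $\mathbb R^d$, with monotone quasi-norm, that contains a weight. The quasi-norm is $+\infty$ outside the space.

**Definition.** A tuple $(U_1,\dots,U_m;V)$ of function spaces is *nondegenerate* if for each $\varepsilon\in(0,1)$ there is $C_\varepsilon$ with the following property. Every cube $Q$ has a subset $A$ with $|Q\setminus A|\le\varepsilon|Q|$ such that
$$\prod_j\|1_A\|_{U_j}\le C_\varepsilon|Q|^\alpha\|1_E\|_V\quad\text{for all }E\subset Q\text{ with }|E|\ge\varepsilon|Q|. \tag{1}$$

For a weight $F$ put $\langle F\rangle_{0,Q}=\exp\langle\log F\rangle_Q$ and $[F]_v=\sup_Q\langle F\rangle_{v,Q}/\langle F\rangle_{0,Q}$. For $v<\infty$, finiteness of $[F]_v$ means $F^v\in A_\infty$. Adapting the terminology used in [R], call $X$ *$v$-regular* if there is $K$ such that every $0\ne f\in X$ has a majorant $F\ge|f|$ with $[F]_v\le K$ and $\|F\|_X\le K\|f\|_X$.

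For $0<\rho<s$ we always write
$$\frac1{r_0}=\frac1\rho-\frac1s,\qquad \frac1t=\frac1\rho+\alpha .$$

**Definition.** A tuple $(X_1,\dots,X_m;Y)$ of function spaces is *admissible* if:

1. each $X_j$ is $r_j$-regular;
2. $\|h\|_Y\approx\sup_{G\in\mathcal G}\|Gh\|_\rho$ for some $\rho\in(0,s)$ and some family $\mathcal G$ of weights with $\sup_{\mathcal G}[G]_{r_0}<\infty$;
3. at least one of the following holds:
   - **(H)** $X_1\cdots X_m\hookrightarrow Y\cdot L^{1/\alpha}$;
   - **(M)** $s=\infty$, and $\mathcal M_\alpha\vec f=\sup_Q1_Q|Q|^\alpha\prod_j\langle f_j\rangle_{r_j,Q}$ is bounded from $\prod_jX_j$ to $Y$.

Finally, put
$$\tau_Q(T)=|Q|^{-\alpha}\sup\{\langle T\vec f\rangle_{\rho,Q}:\ |f_j|\le1_Q\}.$$
The choice of $\rho\in(0,s)$ here will not matter. We write $Q\to\infty$ if $|c_Q|+\ell(Q)+\ell(Q)^{-1}\to\infty$, where $c_Q$ is the centre and $\ell(Q)$ the side length.

**Theorem A.** *Let $T$ satisfy (W). Then $T$ is bounded on every admissible tuple, and*
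$$\|T\|_{X_1\times\dots\times X_m\to Y}\le C\big(\sup_Q\tau_Q(T)\big)^\theta, \tag{2}$$
*where $C,\theta>0$ depend on $T$ only through the data in (W). Moreover, the following are equivalent.*

**(a)** *For some nondegenerate tuple $(\vec U;V)$, the set $\{T\vec f: f_j\in L^\infty_c,\ \|f_j\|_{U_j}\le1\}$ is a relatively compact subset of $V$.*

**(b)** *For each cube $Q$, the set $\{1_QT\vec f:|f_j|\le1_Q\}$ is relatively compact in measure, and $\tau_Q(T)\to0$ as $Q\to\infty$.*

**(c)** *$T:X_1\times\dots\times X_m\to Y$ is compact for every admissible tuple.*

**Theorem B.** *Suppose that all $r_j\ge1$ and that the $U_j$ are Banach function spaces with the Fatou property. If $(\vec U;V)$ is degenerate, there is an operator that satisfies (W), is compact from $\prod_jU_j$ to $V$, and fails (b).*

### 1.4 What is new

**The local criterion.** Conditions resembling (b) occur in compact $T1$ theorems [V, CLSY], which assume a Calderón–Zygmund kernel. To my knowledge, the criterion (b) and the estimate (2) are new under weighted bounds alone, even for $m=1$.

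**The exact class of test spaces.** In the setting of Theorem B, compactness extrapolates from a tuple if and only if the tuple is nondegenerate.

Any Lorentz tuple $(L^{p_1,u_1},\dots,L^{p_m,u_m};L^{q,v})$ with $1/q=\sum1/p_j-\alpha$ satisfies (1). The secondary indices are arbitrary, $L^\infty$ is allowed, and the exponents may lie outside the range of (W). Morrey tuples with the same scaling also satisfy (1).

Nondegeneracy survives the insertion of any weights $w_1,\dots,w_m$ and $w=\prod w_j$ with $\log w_j\in\mathrm{BMO}$. Indeed, by Chebyshev's inequality, $w_j\approx\langle w_j\rangle_{0,Q}$ outside a small portion of $Q$.

**Targets without the Hölder relation.** Let $r_j=1$ and $s=\infty$. Condition (M) admits the following tuples.

- $(L^{p,u};L^{q,u})$ with $1<p<q<\infty$, $1/q=1/p-\alpha$ and $1\le u\le\infty$. The Hölder relation gives only the larger target $L^{q,v}$ with $1/v=1/u-\alpha$, when this is nonnegative.
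- The Morrey pairs of Adams [A]. For the same $p,q$, their norms are $\sup_Q|Q|^{1/p}\langle f\rangle_{u,Q}$ and $\sup_Q|Q|^{1/q}\langle f\rangle_{v,Q}$, with $1<u<p$ and $v/q=u/p$.
- Every two-weight tuple $(L^{p_1}_{w_1},\dots,L^{p_m}_{w_m};L^q_v)$ with $1<p_j<\infty$, $q<\infty$ and $w_j^{-p_j'},v^q\in A_\infty$ on which $\mathcal M_\alpha$ is bounded. No relation between $q$ and $\vec p$ is required.

In the first two examples, regularity follows from the Rubio de Francia algorithm. The same algorithm in $Y'$ gives $\mathcal G$ in the first. In the second, use the weights $|Q|^{1/q-1/v}(M1_Q)^{\lambda/v}$ with $1-v/q<\lambda<1$. For the third, use Proposition 2.2(b) and $\mathcal G=\{v\}$.

Section 7 shows that all tuples in [C], and their quasi-Banach and off-diagonal analogues, are both admissible and nondegenerate. Thus, with boundedness understood as in (W), Theorem A contains the compactness theorem of [C]. It also contains cases (1a) and (2c) of the main theorem of [HL]. For the product-weight cases (1b) and (2d), we improve only the compactness hypothesis (Corollary 7.3). Non-lattice targets such as CMO are not treated.

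## 2. Weights and frames

Constants depend only on the fixed parameters and on the bounds in the hypotheses. Let $\gamma$ be Gaussian measure; "in measure" refers to $\gamma$. Convergence in a function space implies convergence in measure. Let $M$ be the uncentred maximal operator over cubes, and $M_vf=(M|f|^v)^{1/v}$.

Put $\|b\|_{\rm BLO}=\sup_Q(\langle b\rangle_Q-\operatorname{ess\,inf}_Qb)$. This controls the BMO norm, and $\|\log u\|_{\rm BLO}\le\log[u]_{A_1}$. We use the following standard facts (see [G, Chapter 7]).

- **(F1)** $[FG]_v\le[F]_a[G]_b$ if $1/v\ge1/a+1/b$.
- **(F2)** Let $[F]_v\le K$ with $v<\infty$. Then $\|\log F\|_{\rm BMO}\le C$, $[F]_{v^+}\le C$ for some $v^+>v$, and $[F^v]_{A_P}\le C$ for some $P\in(1,\infty)$. The measure $\mu=F^vdx$ satisfies $\mu(E)\le C(|E|/|Q|)^c\mu(Q)$ for $E\subset Q$. Conversely, $[F]_v^v\le[F^v]_{A_P}$.
- **(F3)** If also $\|b\|_{\rm BMO}\le L$, then $[Fe^{\eta b}]_v\le C$ for $|\eta|\le\eta_0(K,L)$. This follows from (F1), (F2) and John–Nirenberg.
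- **(F4)** If $0<Mg<\infty$ a.e. and $0<\lambda<1$, then $[(Mg)^\lambda]_{A_1}\le C$ (Coifman–Rochberg). Hence $\|\log Mg\|_{\rm BLO}\le C$, and $L^u$ is $v$-regular for $0<v<u\le\infty$.

The next lemma is modelled on the Riesz decomposition property in potential theory.

**Lemma 2.1.** *Let $b,e_0,\dots,e_m$ have BLO norm at most $L$, with $b\le\sum e_j$. Then $b=\sum b_j$ with $b_j\le e_j+CL$ and $\|b_j\|_{\rm BLO}\le CL$.*

*Proof.* First suppose $b\le e+e'$, and set $a(x)=\sup_{Q\ni x}\langle b-e'\rangle_Q$. Then $a\le e+L$ and $b-a\le e'$ a.e.

Fix a cube $R$ and put $a^*=\sup_{Q\supset R}\langle b-e'\rangle_Q$. We claim that
$$a^*\le a\le a^*+b-\langle b\rangle_R+CL\quad\text{a.e. on }R.$$
The first inequality is clear. For the second, let $x\in Q\cap R$. If $\ell(Q)\ge\ell(R)$, then $3Q\supset R$, so $\langle b-e'\rangle_Q\le a^*+CL$; also $b(x)-\langle b\rangle_R\ge-L$. Otherwise $Q\subset3R$. Then $\langle b\rangle_Q\le b(x)+L$ and
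$$\langle e'\rangle_Q\ge\langle e'\rangle_R-CL\ge\langle b\rangle_R-a^*-CL.$$
This proves the claim.

The claim gives $\langle a\rangle_R\le a^*+CL$, and $b-a\ge\langle b-a\rangle_R-CL$ on $R$. So $a$ and $b-a$ have BLO norm at most $CL$. Apply this with $e=e_0$ and $e'=e_1+\dots+e_m$, and iterate. ∎

A *$(K,\rho)$-frame* is a tuple of weights $(F_0,\dots,F_m)$ with $[F_j]_{r_j}\le K$ and $F:=F_0\cdots F_m\in L^t$. It *dominates* $\vec f$ if $|f_j|\le F_j$ for $1\le j\le m$. For an operator $S$, let $\mathcal N_{K,\rho}(S)$ be the best constant in
$$\|F_0\,S\vec f\|_\rho\le\mathcal N_{K,\rho}(S)\|F\|_t$$
over all such frames and all dominated $\vec f$.

Given exponents with $q\ge\rho$, put $1/p_0=1/\rho-1/q$ and $w_0=1/w$. Then $\sum_{j=0}^m1/p_j=1/t$, $1/\delta_0=1/r_0-1/p_0$, and $[\vec w]=\sup_Q\prod_{j=0}^m\langle w_j^{-1}\rangle_{\delta_j,Q}$.

**Proposition 2.2.** *Let $q\ge\rho$.*

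(a) *For each $(K,\rho)$-frame there is $\vec w$ with $[\vec w]\le C$ and $\prod_{j=0}^m\|F_jw_j\|_{p_j}\le C\|F\|_t$.*

(b) *If $1/\delta=1/v-1/p>0$ and $[u^{-1}]_\delta\le K$, then $L^p_u$ is $v$-regular with constant $C$. In particular, if $p_j>r_j$, $q<s$ and $[\vec w]\le K$, then $L^{p_j}_{w_j}$ is $r_j$-regular with constant $C$ for $0\le j\le m$.*

*Proof.* (a) Normalize $\|F\|_t=1$. By (F2) and Jones factorization, $F_j=u_j^{1/r_j}/v_j$, where $u_j\in A_1$ and $v_j$ is a positive power of an $A_1$ weight. Put $E_j=v_j(F^t/u_j)^{1/p_j}$. Then
$$\prod_{j=0}^mE_j=\prod_{j=0}^mu_j^{1/\delta_j}=:e^b,\qquad\|b\|_{\rm BLO}\le C.$$

If $p_j<\infty$, the weight $\sigma_j=u_jv_j^{-p_j}$ lies in some $A_{P_j}$ with $P_j>1$, and $\int E_j^{p_j}\sigma_j=1$. Apply the Rubio de Francia algorithm in $L^{P_j}(\sigma_j\,dx)$ to $E_j^{p_j/P_j}$. This gives $D_j\ge E_j$ with $\int D_j^{p_j}\sigma_j\le C$ and $\|\log D_j\|_{\rm BLO}\le C$. If $p_j=\infty$, take $D_j=E_j=v_j$.

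By Lemma 2.1, $b=\sum b_j$ with $e^{b_j}\le CD_j$ and $\|b_j\|_{\rm BLO}\le C$. Set $w_j=e^{b_j}u_j^{-1/\delta_j}$. Then $\prod_{j=0}^mw_j=1$ and
$$\|F_jw_j\|_{p_j}\le C\|u_j^{1/p_j}D_j/v_j\|_{p_j}\le C.$$
Moreover,
$$\langle w_j^{-1}\rangle_{\delta_j,Q}\le\langle u_j\rangle_Q^{1/\delta_j}\operatorname{ess\,sup}_Qe^{-b_j}\le C\langle w_j^{-1}\rangle_{0,Q}.$$
These geometric means have product $1$, so $[\vec w]\le C$.

(b) Choose $v'<p$ with $1/v'+1/\delta^+\le1/v$. By (F4), $|f|u$ has a majorant $H$ with $[H]_{v'}\le C$ and $\|H\|_p\le C\|fu\|_p$. By (F1), $H/u$ is the required majorant of $f$.

For the last assertion, the ratios $\langle w_j^{-1}\rangle_{\delta_j,Q}/\langle w_j^{-1}\rangle_{0,Q}$ are at least $1$ and have product at most $K$. So each is at most $K$. ∎

Let $W_K(S)$ be the supremum of the weighted norms of $S$ over $[\vec w]\le K$. By Proposition 2.2, Hölder's inequality and its converse, for $\rho\le q$ we have
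$$\mathcal N_{K,\rho}(S)\le CW_C(S),\qquad\text{and, for interior exponents,}\qquad W_K(S)\le C\mathcal N_{C,\rho}(S). \tag{3}$$
Passing through interior exponents with $q$ close to $s$ gives
$$\mathcal N_{K,\rho}(S)\le C\mathcal N_{C,\rho'}(S)\qquad(0<\rho,\rho'<s). \tag{4}$$

The same passage shows that the set of tuples dominated by a frame is independent of $\rho$ and lies in the domain of $T$. Consequently, (W) implies $\mathcal N_{K,\rho}(T)\le C(K,\rho)$ for all $K$ and $\rho$, and (W) then holds for all interior exponents.

## 3. Boundedness on admissible tuples

The next proof adapts ideas from the inequalities of Hedberg and of Muckenhoupt–Wheeden for fractional integrals. Here no kernel is available.

**Proposition 3.1.** *Let $s=\infty$ and $\alpha>0$, and fix $K,\rho$. There are $\sigma,C<\infty$ with the following property. Suppose that $[G]_\rho\le K$, $[F_j]_{r_j}\le K$, $|f_j|\le F_j$, and*
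$$J:=\|G\,\mathcal M_\alpha(F_1,\dots,F_m)\|_\rho<\infty.$$
*Then $\vec f$ is dominated by a frame, and $\|G\,S\vec f\|_\rho\le C\mathcal N_{C,\sigma}(S)J$.*

*Proof.* Put $\Phi=F_1\cdots F_m$, so that $[\Phi]_r\le C$. Write $\Phi_Q=\langle\Phi\rangle_{0,Q}$, $a_Q=|Q|^\alpha\Phi_Q$ and $\mu=G^\rho dx$. We have $a_Q^\rho\mu(Q)\le J^\rho$. So (F2) gives $c_0>0$ such that $a_R=O(|R|^{-c_0})$ along every increasing sequence of dyadic cubes.

Define $\sigma$ by $2/\sigma=1/\rho-1/\rho^+$. Fix
$$0<2\varepsilon<\min\{c_0,\ 1/\sigma,\ \alpha r/\sigma\},\qquad\beta=\alpha+2\varepsilon.$$
Write $h=S\vec f$ and $\mathcal N=\mathcal N_{C,\sigma}(S)$. The frames constructed below also show that $h$ is defined.

*Step 1: one cube.* Suppose that $\Phi_{2^kQ}\le\lambda2^{-kd\beta}$ for all $k\ge0$, and let $E=\{x\in Q:M_r(1_{3Q}\Phi)\le\lambda\}$. We claim that
$$\langle1_Eh\rangle_{\sigma,Q}\le C\mathcal N\lambda|Q|^\alpha. \tag{5}$$

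Assume $|E|>0$. Put $\omega=M1_Q$ and $D=M_r\big(\max\{1,\Phi/(\lambda\omega^\beta)\}\big)$. Then $D\le C$ on $E$. For averages over cubes smaller than $Q$, this follows from the definition of $E$. For larger cubes, it follows from the assumption on $\Phi_{2^kQ}$ and the bound $\omega\gtrsim2^{-kd}$ on $2^kQ$. In particular, $D$ is finite a.e.

By (F4) and (F1), the weight $F_0=\omega^{1/\sigma-\varepsilon}/D$ satisfies $[F_0]_\sigma\le C$. Also $F_0\ge c$ on $E$, and
$$F_0\Phi\le\lambda\omega^{1/\sigma+\alpha+\varepsilon}.$$
Hence $(F_0,\dots,F_m)$ is a $(C,\sigma)$-frame whose product has norm at most $C\lambda|Q|^{1/\sigma+\alpha}$. This proves (5).

*Step 2: choice of scales.* For a.e. $x$, the quantity $|R|^\beta\Phi_R$ tends to $0$ as the dyadic cube $R\ni x$ shrinks or expands. Let $R(x)$ be its largest maximizer. Let $E_{R,n}$ be the set of $x$ with $R(x)=R$ for which $n$ is the least nonnegative integer satisfying
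$$M_r(1_{3R}\Phi)(x)\le2^{nd\beta}\Phi_R.$$
These sets partition $\mathbb R^d$ up to a null set. The weak $(1,1)$ inequality gives $|E_{R,n}|\le C2^{-nd\alpha r}|R|$.

Let $Q\subset R$ be a dyadic cube of side $2^{-n}\ell(R)$ that meets $E_{R,n}$. Its $k$-th ancestor $Q^{(k)}$ satisfies
$$\Phi_{2^kQ}\le C\Phi_{Q^{(k)}}\le C2^{(n-k)d\beta}\Phi_R.$$
So (5) applies with $\lambda=C2^{nd\beta}\Phi_R$. Summing over these $Q$ gives $\langle1_{E_{R,n}}h\rangle_{\sigma,R}\le C\mathcal N2^{2nd\varepsilon}a_R$. By Hölder's inequality with exponents $\sigma,\sigma,\rho^+$,
$$\|1_{E_{R,n}}Gh\|_\rho\le C\mathcal N\,2^{nd(2\varepsilon-\alpha r/\sigma)}a_R\,\mu(R)^{1/\rho}.$$
Therefore $\|Gh\|_\rho^\rho\le C\mathcal N^\rho\sum_Ra_R^\rho\mu(R)$, where the sum runs over all dyadic cubes.

*Step 3: summation.* Let $\mathcal Q_i$ consist of the dyadic $R$ with $2^i<a_R\le2^{i+1}$. Each member lies in a maximal one, $P$. A member $n$ generations below $P$ has $\Phi_R\ge2^{nd\alpha-1}\Phi_P$. Since $|R|\Phi_R^r\le\int_R\Phi^r$, these members have total measure at most $C2^{-nd\alpha r}|P|$.

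By (F2), $\sum_{R\in\mathcal Q_i}\mu(R)\le C\mu\{\mathcal M_\alpha(F_1,\dots,F_m)>2^i\}$. Multiplying by $2^{i\rho}$ and summing gives $\sum_Ra_R^\rho\mu(R)\le CJ^\rho$. ∎

**Corollary 3.2.** *For every admissible tuple and every $\rho\in(0,s)$, there is $C$ such that $\|S\|_{X_1\times\dots\times X_m\to Y}\le C\mathcal N_{C,\rho}(S)$.*

*Proof.* Take regular majorants $F_j$ of the $f_j$, and take $G\in\mathcal G$. Under (H), Hölder's inequality shows that $(G,F_1,\dots,F_m)$ is a frame whose product has norm at most $C\prod\|f_j\|_{X_j}$. Under (M) with $\alpha>0$, use Proposition 3.1. If $\alpha=0$, then (M) implies (H). Finally, change $\rho$ by (4). ∎

## 4. Testing on cubes controls the norm

For interior exponents, (W) gives
$$\|T\vec f\|_q\le C|Q|^{1/q+\alpha}\qquad\text{if }|f_j|\le1_Q. \tag{6}$$
By Hölder's inequality, the quantities $\tau_Q$ for two values of $\rho<s$ are therefore bounded by constant multiples of positive powers of each other. So in Sections 4–6 we may fix $\rho<\min\{1,r,s\}$ and omit it from the notation.

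Let $S$ be any operator satisfying (W) with the same data as $T$.

**Lemma 4.1 (decoupling).** *Let a $K$-frame dominate $\vec f$. Let $A_\nu\subset B_\nu$ be countably many measurable sets, with the $B_\nu$ pairwise disjoint. Write $A_I,B_I$ for their unions over $\nu\in I$. Suppose that for each finite nonempty $I$ there is $b_I$ with*
$$\|b_I\|_{\rm BMO}\le L,\qquad b_I\ge N\text{ on }A_I,\qquad b_I\le0\text{ off }B_I.$$
*Then, with $C,\eta>0$ independent of $N$,*
$$\sum_\nu\big\|1_{A_\nu}F_0\big(S\vec f-S(1_{B_\nu}\vec f)\big)\big\|_\rho^\rho\le Ce^{-\eta\rho N}\|F\|_t^\rho.$$

*Proof.* We may assume that there are finitely many indices. Put $D_I=S\vec f-S(1_{B_I}\vec f)$. By telescoping, $D_I$ is a sum of $m$ terms, and in the $i$-th term the $i$-th input vanishes on $B_I$.

For that term, replace $F_0$ by $F_0e^{\eta b_I}$ and $F_i$ by $F_ie^{-\eta b_I}$. By (F3) the result is a $C$-frame. It has the same product and still dominates the inputs. Thus
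$$\|1_{A_I}F_0D_I\|_\rho^\rho\le Ce^{-\eta\rho N}\|F\|_t^\rho. \tag{7}$$

Colour the indices independently and uniformly with colours $0,\dots,m$. For $J\subset\{0,\dots,m\}$, let $I_J$ be the set of indices with colour in $J$. For fixed $\nu$, the function $D_{I_J\cup\{\nu\}}$ is a polynomial of degree at most $m$ in the $m+1$ variables $1_J(0),\dots,1_J(m)$. Hence
$$\sum_J(-1)^{|J|}D_{I_J\cup\{\nu\}}=0,\qquad\text{so}\qquad|D_{\{\nu\}}|^\rho\le\sum_{J\ne\emptyset}|D_{I_J\cup\{\nu\}}|^\rho.$$

The set $I_J\cup\{\nu\}$ is independent of the event $\nu\in I_J$. For $J\neq\emptyset$, this event has probability at least $1/(m+1)$. Therefore
$$|D_{\{\nu\}}|^\rho\le(m+1)\sum_{J\ne\emptyset}\mathbb E\big(1_{\{\nu\in I_J\}}|D_{I_J}|^\rho\big).$$
Multiply by $1_{A_\nu}F_0^\rho$, sum over $\nu$, integrate, and apply (7). ∎

**Proposition 4.2.** *Put $\tau=\sup_Q\tau_Q(S)$. For every $K$ there are $C,\theta>0$ such that $\mathcal N_K(S)\le C\tau^\theta$.*

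*Proof.* We may assume $\tau<1$.

*Step 1: from cubes to sets.* Let $0<|E|<\infty$ and $|f_j|\le1_E$. Since $\sum_{j=0}^m1/r_j>1/t$, we can choose $\kappa<1$ with $\kappa\sum_{j=0}^m1/r_j>1/t$. Then $F_j=(M1_E)^{\kappa/r_j}$ defines a $C$-frame with $F_j\ge1_E$ and $\|F\|_t\le C|E|^{1/t}$.

For $0<\lambda<1$, let $\Omega=\{M1_E>\lambda\}$. Decompose $\Omega$ into Whitney cubes $P$ with
$$10\operatorname{diam}P\le\operatorname{dist}(P,\Omega^c)\le C\operatorname{diam}P.$$
They cover $E$ a.e., and they satisfy $|E\cap P|\le C\lambda|P|$ and $\sum|P|\le C|E|/\lambda$. Discard those with $|E\cap P|=0$. Split the rest into boundedly many families, in each of which the cubes $3P$ are disjoint.

Within one family put $A_P=E\cap P$ and $B_P=3P$. If $x\notin B_I$ and a cube $Q\ni x$ meets some $P\in I$, then $P\subset3Q$. Hence $M1_{A_I}\le C_0\lambda$ off $B_I$. By (F4), Lemma 4.1 applies with
$$b_I=\log\frac{M1_{A_I}}{C_0\lambda},\qquad N=\log\frac1{C_0\lambda}.$$
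We also have $\|1_{3P}S(1_{3P}\vec f)\|_\rho\le\tau|3P|^{1/t}$. Since $\rho/t\ge1$, it follows that
$$\|1_ES\vec f\|_\rho\le C(\lambda^\eta+\tau\lambda^{-1/t})|E|^{1/t}.$$
Optimizing in $\lambda$ gives $\theta_1>0$ with
$$\|1_ES\vec f\|_\rho\le C\tau^{\theta_1}|E|^{1/t}. \tag{8}$$

*Step 2: from sets to frames.* Let a $K$-frame dominate $\vec f$, and put $\xi=(\log F_0,\dots,\log F_m)$. For an integer $N\ge0$ and $n\in\mathbb Z^{m+1}$, set
$$A_n=\{\xi\in n+[0,1)^{m+1}\},\qquad B_n=\{|\xi-n|_\infty<N+1\}.$$
Within each residue class of $n$ modulo $2N+2$, the sets $B_n$ are disjoint. The function $b_I=N+1-\operatorname{dist}_\infty(\xi,I)$ is a $1$-Lipschitz function of $\xi$, so its BMO norm is at most $C$. Thus Lemma 4.1 applies in each class.

On $B_n$, each $F_j$ is within a factor $e^{N+1}$ of $e^{n_j}$. So $|B_n|<\infty$, and (8) gives
$$\|1_{B_n}F_0S(1_{B_n}\vec f)\|_\rho\le Ce^{CN}\tau^{\theta_1}\|1_{B_n}F\|_t.$$
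There are $(2N+2)^{m+1}$ classes. Summing $\rho$-th powers and using $\rho\ge t$, we obtain
$$\mathcal N_K(S)\le C\big(e^{-\eta N/2}+e^{CN}\tau^{\theta_1}\big).$$
Now optimize in $N$. ∎

Proposition 4.2 and Corollary 3.2 prove (2).

## 5. The equivalences in Theorem A

Fix interior exponents with $q>\rho$.

### (c) implies (a)

The unweighted tuple $(L^{p_1},\dots,L^{p_m};L^q)$ is admissible and nondegenerate.

### (a) implies (b)

Let $|f_j|\le1_Q$, and let $A$ be as in (1). Telescoping and the unweighted bound give
$$\langle T\vec f-T(1_A\vec f)\rangle_{q,Q}\le C\varepsilon^{\min_j1/p_j}|Q|^\alpha. \tag{9}$$
Since $1_A\in U_j$ for all $j$, the functions $T(1_A\vec f)$ form a relatively compact set in $V$, and hence in measure. Letting $\varepsilon\to0$ proves the first part of (b).

Suppose that the second part fails. Then there are $c>0$, cubes $Q_k\to\infty$ and $|f_j^k|\le1_{Q_k}$ with $\langle T\vec f^k\rangle_{\rho,Q_k}\ge2c|Q_k|^\alpha$. Let $A_k\subset Q_k$ be as in (1), and put
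$$g_k=|Q_k|^{-\alpha}T(1_{A_k}\vec f^k).$$
For small $\varepsilon$, (9) and (6) give $\langle g_k\rangle_{\rho,Q_k}\ge c$ and $\|g_k\|_q\le C|Q_k|^{1/q}$. By the Paley–Zygmund inequality, $|g_k|\ge c_1$ on a subset of $Q_k$ of measure at least $2c_1|Q_k|$. Here $c_1>0$ does not depend on $\varepsilon$, so we fix a small $\varepsilon\le c_1$.

Put $u_{kl}=|Q_k|^{-1/q}\|1_{Q_l}g_k\|_q$, so that $u_{kl}\le C$. After passing to a subsequence, one of two cases occurs.

- If $|Q_k|$ is bounded, then $\gamma(Q_k)\to0$. So $u_{lk}\to0$ as $k\to\infty$, for each fixed $l$.
- If $|Q_k|\to\infty$, apply (6) with an interior exponent $\tilde q>q$. This gives $u_{kl}\le C(|Q_l|/|Q_k|)^{1/q-1/\tilde q}\to0$, for each fixed $l$.

Given $\delta>0$, we can therefore pass to a further subsequence such that
$$\langle g_k\rangle_{q,Q_l}\langle g_l\rangle_{q,Q_k}=u_{kl}u_{lk}\le\delta^2\qquad(k\ne l).$$

Let $a_k=|Q_k|^\alpha/\prod_j\|1_{A_k}\|_{U_j}$ and $h_k=a_kg_k$. The $h_k$ lie in the relatively compact set of (a). For $k\ne l$ we have $\langle h_k\rangle_{q,Q_l}\langle h_l\rangle_{q,Q_k}\le\delta^2a_ka_l$. So, after possibly exchanging $k$ and $l$,
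$$\langle h_l\rangle_{q,Q_k}\le\delta a_k.$$

Choose $\delta$ with $(2\delta/c_1)^q\le c_1$. By Chebyshev's inequality, $|h_k-h_l|\ge c_1a_k/2$ on a set $E\subset Q_k$ with $|E|\ge c_1|Q_k|$. By (1),
$$\|h_k-h_l\|_V\ge\tfrac12c_1a_k\|1_E\|_V\ge\frac{c_1}{2C_\varepsilon}.$$
This holds for all $k\ne l$, contradicting relative compactness.

### (b) implies (c)

Fix an admissible tuple, and let $\mathcal B$ be the product of the unit balls of the $X_j$.

*Step 1: the image is uniformly small on small sets.* By (6),
$$\tau_Q(1_ET)\le\min\big\{\tau_Q(T),\ C(|E\cap Q|/|Q|)^{1/\rho-1/q}\big\}.$$
The first bound is small when $|c_Q|+\ell(Q)+\ell(Q)^{-1}$ is large. On the remaining cubes, the second tends to $0$ uniformly as $\gamma(E)\to0$. Since $1_ET$ satisfies (W) with the same data as $T$, (2) gives
$$\sup_{\vec f\in\mathcal B}\|1_ET\vec f\|_Y\to0\qquad\text{as }\gamma(E)\to0. \tag{10}$$

*Step 2: uniformly integrable frames.* For $\vec f\in\mathcal B$, take regular majorants $F_j$ of bounded norm, and put $\Phi=F_1\cdots F_m$. Fix one $G\in\mathcal G$, and let $\rho_Y$ be the exponent attached to $\mathcal G$. By Jensen's inequality, each of (H) and (M) gives
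$$|Q|^{\alpha+1/\rho_Y}\langle G\rangle_{0,Q}\langle\Phi\rangle_{0,Q}\le C.$$
Let $R_k=[-2^k,2^k]^d$ for $k\ge0$. By (F2), there is $\varepsilon>0$ with $|R_k|^{1/\rho_Y-1/s}\langle G\rangle_{0,R_k}\ge c2^{2k\varepsilon}$. Hence, uniformly over $\mathcal B$,
$$|R_k|^{\alpha+1/s}\langle\Phi\rangle_{r,R_k}\le C2^{-2k\varepsilon}.$$

Set $F_0=(1+|x|)^{\varepsilon-d/r_0}$ and $F=F_0\Phi$. Then $[F_0]_{r_0}<\infty$. Since $t<r$ and $1/t-1/r_0=\alpha+1/s$, we have $\|1_{R_k\setminus R_{k-1}}F\|_t\le C2^{-k\varepsilon}$. Also, the functions $F$ are uniformly bounded in $L^r(R_k)$ for each $k$. So, uniformly over $\mathcal B$,
$$\|F\|_t\le C,\qquad\|1_EF\|_t\to0\quad\text{as }\gamma(E)\to0. \tag{11}$$

*Step 3: compactness in measure.* Let $|E|>0$. By (F4) there is $H\ge1_EF$ with $\|H\|_t\le C\|1_EF\|_t$ and $\|\log H\|_{\rm BMO}\le C$. For small $\eta>0$, replacing $F_i$ by $F_i(H/F)^\eta$ gives a $C$-frame. Its $i$-th entry majorizes $1_Ef_i$, and its product is $F^{1-\eta}H^\eta$. Telescoping and Hölder's inequality give
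$$\|F_0(T\vec f-T(1_{E^c}\vec f))\|_\rho\le C\|1_EF\|_t^\eta. \tag{12}$$

Take $E=R_k^c\cup\bigcup_j\{|f_j|>k\}$. The unit balls of the $X_j$ are bounded in measure, so $\gamma(E)\to0$ uniformly over $\mathcal B$ as $k\to\infty$. For fixed $k$, the functions $T(1_{E^c}\vec f)$ form a relatively compact set in measure, by (b) applied to all $R_l$ with $l\ge k$. By (11) and (12), $T(\mathcal B)$ is totally bounded in measure.

*Step 4: compactness in $Y$.* Every sequence in $T(\mathcal B)$ has a subsequence $(h_k)$ that is Cauchy in measure. Fix a weight $y\in Y$ and $\delta>0$, and put $E_{kl}=\{|h_k-h_l|>\delta y\}$. Then $\gamma(E_{kl})\to0$ as $k,l\to\infty$, and
$$\|h_k-h_l\|_Y\le C\big(\delta\|y\|_Y+\|1_{E_{kl}}h_k\|_Y+\|1_{E_{kl}}h_l\|_Y\big).$$
By (10), $(h_k)$ is Cauchy in $Y$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

We use Lozanovskii's factorization theorem [L]: $L^1=X\cdot X'$ isometrically, for every Banach function space $X$ with the Fatou property.

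Suppose that (1) fails for some $\varepsilon$. Taking infima over subsets of $Q$, put
$$a_j(Q)=\inf\{\|1_A\|_{U_j}:|Q\setminus A|\le\varepsilon|Q|/m\},\qquad v(Q)=\inf\{\|1_E\|_V:|E|\ge\varepsilon|Q|\}.$$
These quantities are bounded above and away from zero on any family of cubes on which $|c_Q|+\ell(Q)+\ell(Q)^{-1}$ is bounded. This holds because the spaces contain weights and their convergence implies convergence in measure.

If $\prod_ja_j(Q)\le C|Q|^\alpha v(Q)$ for all $Q$, then intersecting nearly optimal sets $A$ would give (1). Hence there are $Q_k\to\infty$ and $E_k\subset Q_k$ with $|E_k|\ge\varepsilon|Q_k|$ and
$$\lambda_k:=|Q_k|^\alpha\|1_{E_k}\|_V\Big/\prod_ja_j(Q_k)\to0.$$

For fixed $j,k$, factor $1_{Q_k}/|Q_k|=gg'$ with $g,g'\ge0$, $\|g\|_{U_j}\le1$ and $\|g'\|_{U_j'}\le2$. Put $B_{jk}=\{x\in Q_k:g<2/a_j(Q_k)\}$. Then $\|1_{Q_k\setminus B_{jk}}\|_{U_j}\le a_j(Q_k)/2$, so $|B_{jk}|>\varepsilon|Q_k|/m$. Also
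$$|\langle1_{B_{jk}}f\rangle_{Q_k}|\le4\|f\|_{U_j}/a_j(Q_k).$$
Thus the rank-one operator
$$T_k\vec f=|Q_k|^\alpha\,1_{E_k}\prod_j\langle1_{B_{jk}}f_j\rangle_{Q_k}$$
has norm at most $4^m\lambda_k$ from $\prod_jU_j$ to $V$.

Pass to a subsequence along which $\lambda_k$ decays so fast that $T=\sum_kT_k$ converges in operator quasi-norm. Then $T$ is compact. We may also arrange that the sizes of the $Q_k$ increase rapidly, or decrease rapidly, or that the $Q_k$ are disjoint. In each case there are pairwise disjoint $D_k\subset Q_k$ with $|D_k|\ge|Q_k|/2$.

Let a $K$-frame dominate $\vec f$. Since $\|\log F\|_{\rm BMO}\le C$, we have $F\ge c\langle F\rangle_{0,Q_k}$ on three quarters of $Q_k$. Using $r_j\ge1$ and $t\le\rho\le1$, we get
$$\|F_0T\vec f\|_\rho^\rho\le C\sum_k\big(|Q_k|^{1/t}\langle F\rangle_{0,Q_k}\big)^\rho\le C\sum_k\|1_{D_k}F\|_t^\rho\le C\|F\|_t^\rho.$$
By (3), $T$ satisfies (W) for all interior exponents. But
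$$T(1_{Q_k},\dots,1_{Q_k})\ge(\varepsilon/m)^m|Q_k|^\alpha1_{E_k},$$
so $\tau_{Q_k}(T)\not\to0$. ∎

## 7. Relation to the earlier hypotheses

Call a function space $X$ *$\kappa$-convex* if $f\mapsto\||f|^{1/\kappa}\|_X^\kappa$ is a norm with the Fatou property. This property passes to smaller $\kappa>0$.

**Proposition 7.1.** *Let $X_1,\dots,X_m$ be $\kappa$-convex, let $Y$ be $\rho$-convex with $\rho<s$, and let $X_1\cdots X_m=Y\cdot L^{1/\alpha}$. Let $X_0$ be the space of pointwise multipliers from $Y$ to $L^\rho$. Suppose that*
$$\mathcal M(f_0,\dots,f_m)=\sup_Q1_Q\prod_{j=0}^m\langle f_j\rangle_{r_j,Q}$$
*is bounded from $X_0\times\dots\times X_m$ to $L^t$. Then $(X_1,\dots,X_m;Y)$ is admissible and nondegenerate.*

For Banach $X_j$, $\alpha=0$ and $\rho=1/m$, this is the hypothesis of [C]. The proof uses a multilinear Rubio de Francia algorithm; compare [C] and the fixed-point arguments of [R].

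*Proof.* Decreasing $\kappa$, assume that $X_0$ is also $\kappa$-convex. By the Lorentz–Luxemburg theorem, $\|h\|_Y=\sup_{\|g\|_{X_0}\le1}\|gh\|_\rho$. By Lozanovskii's theorem, $L^t\hookrightarrow X_0\cdots X_m$. For admissibility, it suffices to show that $X_j$ is $r_j$-regular for $0\le j\le m$.

It is enough to majorize weights $f_j$ in the unit balls. Start with $F_j^1=f_j$. Given $\vec F^k$ in the unit balls, choose $G_j\ge0$ in the unit balls with $\mathcal M\vec F^k\le C\prod G_j$. Set
$$F_j^{k+1}=\big((f_j^\kappa+G_j^\kappa)/2\big)^{1/\kappa}.$$
Then $\|F_j^k\|_{X_j}\le1$, $F_j^k\ge2^{-1/\kappa}f_j$, and $\mathcal M\vec F^k\le C_1\prod_jF_j^{k+1}$.

By duality there are weights $\psi_j$ with $\int|g|^\kappa\psi_j\le\|g\|_{X_j}^\kappa$. The measure $d\nu=\min_j(f_j^\kappa\psi_j)\,dx$ is finite. The functions $\ell_j^k=\log(F_j^k/f_j)$ are uniformly bounded below and satisfy $\int e^{\kappa\ell_j^k}d\nu\le1$. So they are bounded in $L^2(\nu)$.

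Consider the set of pairs $(\vec a,\vec b)\in L^2(\nu)^{2m+2}$ satisfying
$$e^{a_j}\ge2^{-1/\kappa},\qquad\|f_je^{a_j}\|_{X_j}\le1,\qquad\mathcal M(f_0e^{a_0},\dots,f_me^{a_m})\le C_1\prod_jf_je^{b_j}.$$
It is convex by Hölder's inequality and closed by the Fatou property, so it is weakly closed. It contains each $(\vec\ell^k,\vec\ell^{k+1})$. The Cesàro means of these pairs have a weak cluster point, which has the form $(\vec a,\vec a)$ by telescoping.

For $F_j=f_je^{a_j}$ we obtain
$$\prod_j\langle F_j\rangle_{r_j,Q}\le C_1\operatorname{ess\,inf}_Q\prod_jF_j\le C_1\prod_j\langle F_j\rangle_{0,Q}.$$
Jensen's inequality now gives $[F_j]_{r_j}\le C_1$ for every $j$. So $2^{1/\kappa}F_j$ is the required majorant.

For nondegeneracy, choose $E\subset Q$ with $|E|\ge\varepsilon|Q|$ that minimizes $\|1_E\|_Y$ up to a factor $2$. By the Hölder relation and regularity, $1_E\le F_1\cdots F_m$ with $[F_j]_{r_j}\le C$ and $\prod\|F_j\|_{X_j}\le C|Q|^\alpha\|1_E\|_Y$. It follows that $\prod\langle F_j\rangle_{0,Q}\ge c\varepsilon^{1/r}$. For small $c_\varepsilon>0$, the set
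$$A=\{x\in Q:F_j\ge c_\varepsilon\langle F_j\rangle_{0,Q}\text{ for all }j\}$$
has $|Q\setminus A|\le\varepsilon|Q|$ by (F2), and it satisfies (1). ∎

The main theorem of [HL] assumes no uniformity in the weight. That uniformity is automatic.

**Proposition 7.2.** *Fix interior exponents. If $T:\prod_jL^{p_j}_{w_j}\to L^q_w$ is bounded whenever $[\vec w]<\infty$, then (W) holds.*

*Proof.* Fix $K$, $\rho<q$ and a unit cube $Q_0$. For a frame, put
$$n(\vec F)=\sup\{\|F_0T\vec f\|_\rho:|f_j|\le F_j\}.$$
This is finite by Proposition 2.2(a). Let $\mathfrak F$ be the set of frames with $[F_j^{r_j}]_{A_P}\le L$ and $\|F\|_t\le L$.

Suppose $[\vec w]\le K$ and $\|f_jw_j\|_{p_j}\le1$ for $0\le j\le m$. Apply Proposition 2.2(b) to $|f_j|+1_{Q_0}/w_j$. For suitable $P,L$ depending on $K$, this gives majorants $\vec G\in\mathfrak F$ whose product $G$ is at least $1$ on $Q_0$. It suffices to bound $n(\vec G)$ uniformly over such $\vec G$.

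Multiplying the $G_j$ by constants with product $1$, we may assume $1\le\langle G_j\rangle_{0,Q_0}\le L$. By (F2), the functions $\log G_j$ are then uniformly bounded in measure.

Give $\mathfrak F$ the metric of convergence in measure of the logarithms. It is complete by Fatou's lemma. The function $n$ is lower semicontinuous. Indeed, let $\vec F^k\to\vec F$ and $|f_j|\le F_j$. Then $f_j\min\{1,F_j^k/F_j\}\to f_j$ in the weighted spaces attached to $\vec F$ by Proposition 2.2(a). The images under $T$ converge in measure, and Fatou's lemma applies.

By Baire's theorem, $n\le n_0$ on a nonempty open set $\mathcal O\subset\mathfrak F$. Choose $\vec F\in\mathcal O$, scaled slightly so that $\|F\|_t<L$. With $\sigma=P'-1$, define
$$\tilde F_j^{\,r_j}=\big(F_j^{-\sigma r_j}+(\Lambda G_j)^{-\sigma r_j}\big)^{-1/\sigma}+(\varepsilon G_j)^{r_j}.$$
The class $\{u:[u]_{A_P}\le L\}$ is closed under sums, by the reverse Minkowski inequality. By $A_P$–$A_{P'}$ duality, it is also closed under $(u,v)\mapsto(u^{-\sigma}+v^{-\sigma})^{-1/\sigma}$. So $[\tilde F_j^{\,r_j}]_{A_P}\le L$.

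For fixed $\Lambda$, the product satisfies $\tilde F\le F+o(1)G$ as $\varepsilon\to0$. Also, $\log\tilde F_j\to\log F_j$ in measure as $\Lambda\to\infty$ and $\varepsilon\to0$. Both statements are uniform in $\vec G$. Choosing first $\Lambda$ and then $\varepsilon$, we get $(\tilde F_j)_j\in\mathcal O$ for all our $\vec G$. Since $\tilde F_j\ge\varepsilon G_j$, we conclude that $n(\vec G)\le\varepsilon^{-m-1}n_0$. ∎

**Corollary 7.3.** *In all four cases of the main theorem of [HL], the assumption of compactness on one triple of the given weighted family can be replaced by (a), or by (b).*

*Proof.* Cases (1a) and (2c) concern the classes $[\vec w]<\infty$ with $m=2$ and $s=\infty$. They follow from Proposition 7.2 and Theorem A, since these weighted Lebesgue tuples are admissible by Proposition 2.2(b).

In cases (1b) and (2d), each $w_j$ satisfies a separate condition $\sup_Q\langle w_j\rangle_{a_j,Q}\langle w_j^{-1}\rangle_{b_j,Q}<\infty$ with finite $a_j,b_j$. Fix exponents $(\vec p,q)$ from the family. Choose new parameters $1/r_j=1/p_j+\varepsilon$ and $1/s=1/q-\varepsilon$. By Hölder's inequality,
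$$\langle w_j\rangle_{1/(2\varepsilon),Q}\langle w_j^{-1}\rangle_{1/\varepsilon,Q}\le[\vec w].$$
For small $\varepsilon$, the new weight class is therefore contained in the product class. By Proposition 7.2 and Theorem A, $T:L^{p_1}\times L^{p_2}\to L^q$ is compact. This triple belongs to the family, so the theorem of [HL] gives compactness on all its triples. ∎
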